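# Maximal semi-regular continuants: a solution of Ramharter's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1983 Ramharter asked how to order a given multiset of integers $\ge2$ so as to maximize the semi-regular continuant, or its cyclic analogue. The answer was known for at most three distinct digits (two in the cyclic case) and for special multiplicities. We treat all cases. From the multiplicities alone we construct an explicit list of words that contains every maximizer up to reversal, whatever the digits are. For $k$ distinct digits the list has at most $2^{\lfloor k/2\rfloor-1}$ entries, independently of the length, and this bound is optimal for every $k\ge2$. For almost all digits a local rule selects the unique winner. We also classify all singular words, and we show that symmetric interval exchanges are the unique maximizers of the Lyapunov exponent with prescribed digit frequencies.

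## 1. Introduction

### 1.1 The problem and previous results

The semi-regular continuant is defined by $K(\emptyset)=1$, $K(w_1)=w_1$ and
$$K(w_1\cdots w_n)=w_nK(w_1\cdots w_{n-1})-K(w_1\cdots w_{n-2}).$$
It is the denominator of $[w]=1/(w_1-1/(w_2-\cdots-1/w_n))$. Its cyclic analogue, in the sense of Motzkin and Straus [MS], is
$$K^\circ(w)=K(w_1\cdots w_n)-K(w_2\cdots w_{n-1})=\operatorname{tr}\prod_{i=1}^n\begin{pmatrix}w_i&-1\\1&0\end{pmatrix}.$$

Fix integer *digits* $2\le a_1<\dots<a_k$ and a *content* $\mathbf n=(n_1,\dots,n_k)$ of positive integers with sum $n$. Ramharter's problem [R1] is to maximize $K$ over words, and $K^\circ$ over cyclic words, in which each $a_j$ occurs $n_j$ times. The minima, and both extrema of the regular continuants, are determined in [R1] and [DZ].

Write $w^*$ for the reversal of $w$, and compare words lexicographically. A cyclic word is *singular* if it has no factorization $PQ$ with $P<P^*$ and $Q>Q^*$. We identify a linear word $w$ with the cyclic word $w\infty$, which has content $\mathbf n^+=(n_1,\dots,n_k,1)$. By [DZ, Prop. 3.13], $w\infty$ is singular exactly when $w$ satisfies Ramharter's combinatorial condition. We use the following known fact ([R1] for $K$, [DZ, Prop. 3.2] for $K^\circ$).

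> **(S)** Every maximizer is singular.

Ramharter conjectured that the maximizer of $K$ is unique up to reversal and depends only on $\mathbf n$. The previous results are as follows.

* Ramharter proved the conjecture for $k=2$ [R1] and when all $n_j=1$ [R2].
* De Luca, Edson and Zamboni [DEZ] proved it for $k=3$ and gave a counterexample with $k=4$.
* De Luca and Zamboni [DZ] solved the cyclic problem for $k=2$ and gave a five-digit example where the maximizer depends on the digits. They also gave a partial algorithm which, when it succeeds, returns the only singular word of the given content.

### 1.2 The construction

Let $x_1\le\dots\le x_n$ be the letters in increasing order. The *block* of a letter $a$ is $\{i:x_i=a\}$. For a word $B$ of content $\mathbf n$, let $\pi_B$ be the permutation of $\{1,\dots,n\}$ that maps the block of each letter increasingly onto the positions of that letter in $B$. A cycle $(i,\pi i,\dots)$ *spells* the cyclic word $x_ix_{\pi i}\cdots$.

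The theorem of Gessel and Reutenauer [GR] (see also [CDP]) says that taking the words spelled by the cycles of $\pi_B$ is a bijection from words of content $\mathbf n$ to multisets of primitive cyclic words of total content $\mathbf n$. If $W=U^s$ with $U$ primitive, the word corresponding to $s$ copies of $U$ is the Burrows–Wheeler transform $\operatorname{bw}(W)$.

**Cylinders.** Put
$$Z=a_k^{n_k}\cdots a_1^{n_1},\qquad T=\pi_Z.$$
Thus $T$ is the symmetric discrete interval exchange with lengths $\mathbf n$. A *cylinder* $C$ is the union of all cycles of $T$ that spell one given word. Its *height* $h_C$ is the number of these cycles. A *column* is a maximal set of points $i$ with the same sequence $x_ix_{Ti}x_{T^2i}\cdots$. The columns in $C$ are intervals of $h_C$ points. Let $m$ be the number of cylinders.

**The tree.** A *breakpoint* is one of the $k-1$ indices $p$ with $Z_p\ne Z_{p+1}$. Regard it as an arrow from the cylinder of $p$ to the cylinder of $p+1$. By Lemma 1 below, the arrows that are not loops come in opposite pairs, and these pairs form a tree on the cylinders. Fix one of the two proper black/white colourings of this tree.

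**Windows.** Let $e$ be an edge, and let $p$ be its arrow from the black end $C$ to the white end $D$. The *window* of $e$ is the union of the columns of $p$ and $p+1$, namely $[p-h_C+1,\ p+h_D]$. The *ports* of $(C,e)$ and $(D,e)$ are $p$ and $p+1$. Their *far points* are $p-h_C+1$ and $p+h_D$.

The windows are disjoint, because a black column can be paired only with the next column and a white column only with the previous one. Call $B$ *admissible* if it is obtained from $Z$ by permuting letters inside each window.

**Candidates.** Let $m\ge2$. A *choice* $f$ assigns an incident edge $f(C)$ to each cylinder with $h_C\ge2$. For each incident pair $(C,e)$, mark its far point if $f(C)=e$, and mark its port otherwise. Let $Z_f$ be obtained from $Z$ by exchanging the two marked letters in every window.

We shall see that $\pi_{Z_f}$ is a single cycle. The word $W_f$ that it spells is a *candidate*. The number of choices is
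$$N(\mathbf n)=\prod_{C:\ h_C\ge2}\deg C .$$
If $m=1$, the only candidate is $U^{h}$, where $U$ and $h$ are the word and height of the cylinder, and we put $N(\mathbf n)=1$.

### 1.3 Results

**Theorem A (maximizers).** *For every content and all digits, each maximizer of $K^\circ$ is a candidate for $\mathbf n$ or the reversal of one. Each maximizer of $K$ is a candidate for $\mathbf n^+$ or the reversal of one. All maximizers can be found in $O(2^{k/2}n)$ arithmetic operations.*

Let $M(\mathbf n)$ count, up to reversal, the arrangements of the symbols $a_j$ that maximize $K$ for at least one choice of digits. Define $M^\circ(\mathbf n)$ likewise for $K^\circ$. Ramharter's conjecture asserted that $M(\mathbf n)=1$.

**Theorem B (the correct form of Ramharter's conjecture).** *Over all contents with $k$ entries,*
$$\max_{\mathbf n} M(\mathbf n)=2^{\lfloor k/2\rfloor-1}\quad(k\ge2),\qquad \max_{\mathbf n} M^\circ(\mathbf n)=2^{\lceil k/2\rceil-2}\quad(k\ge3).$$
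*In particular, for $k\le4$ the cyclic maximizer is unique up to reversal and independent of the digits. For $k=4$, Ramharter's conjecture fails exactly when $\mathbf n^+$ has three cylinders and the middle one has height at least $2$.*

**Theorem C (the winner).** *Fix the content, in either problem. For a set of digit tuples of density one, the maximizer is unique up to reversal. It is the candidate in which each cylinder independently chooses its cheapest edge, for the explicit cost (5) below.*

**Theorem D (singular words).** *A cyclic word $W$ is singular if and only if $\operatorname{bw}(W)$ or $\operatorname{bw}(W^*)$ is admissible. If $m\ge2$, they are not both admissible. There is exactly one linear singular word of content $\mathbf n$, up to reversal, if and only if $N(\mathbf n^+)=1$.*

Theorem E, in Section 6, solves the limiting problem in which the digit frequencies are prescribed.

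**Example 1.** Take the letters $a<b<c<d<\infty$ and $\mathbf n^+=(1,2,1,2,1)$. The cylinders spell $a\infty$, $bd$ and $c$. They form a path with heights $1,2,1$. Colour the middle one black. From $Z=\infty ddcbba$ we get the two words $Z_f=\infty cddbab$ and $\infty dcdabb$. The candidates are $adcbdb\infty$ and $adbdcb\infty$. This recovers the counterexample of [DEZ].

**Example 2.** For the cyclic content $(h,h,h)$, the singular words are the cyclic concatenations of $h$ copies of $ac$ and $h$ copies of $b$, and their reversals. There are exponentially many. Up to reversal, the only maximizer is $(ac)^hb^h$.

Some ingredients have antecedents. The link between the Burrows–Wheeler transform and interval exchanges is developed in [FZ1]. Lemma 1 is a discrete form of Lindsey's tree for hyperelliptic translation surfaces [L], and its bound on $m$ also appears in [FZ2]. Joining cycles along a spanning tree of adjacent transpositions is the patching idea of Gilmore and Gomory [GG].

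In Sections 2–5 we treat both problems as cyclic problems, by allowing $a_k=\infty$ when $n_k=1$.

## 2. The tree of cylinders

The *future* of $i$ under a permutation $\pi$ is $x_ix_{\pi i}x_{\pi^2i}\cdots$. We use three elementary facts.

* **(F1)** Under $\pi_B$, the future of $i$ is nondecreasing in $i$. Indeed, if $i<j$, then either $x_i<x_j$, or $x_i=x_j$ and $\pi_Bi<\pi_Bj$. The letter preceding $i$ on its cycle is $B_i$. Since futures are periodic, equal futures imply $B_i=B_j$.
* **(F2)** The restriction of $\pi_B$ to an invariant set $S$ is, after renumbering, $\pi_{B|S}$.
* **(F3)** Repeating each letter of $B$ exactly $s$ times replaces each cycle by $s$ copies. In particular, $s\mathbf n$ has the same cylinder words and arrows as $\mathbf n$, with every column $s$ times longer.

By (F1), columns are intervals on which $x$ and $Z$ are constant. Cycles spell primitive words, so a column of $C$ meets each cycle of $C$ once. Since $T$ maps columns increasingly onto columns, the cycles of $C$ are its *levels*: the $t$-th level consists of the $t$-th points of its columns. All ports of $C$ lie on the top level if $C$ is black, and on the bottom level if $C$ is white.

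Let $\rho(i)=n+1-i$, and let $\sigma$ reflect each block. Then $T=\rho\sigma$, so $\rho T\rho=T^{-1}$, and the future of $\rho i$ is $x_{T^{-1}i}x_{T^{-2}i}\cdots$. Hence $\rho$ permutes the columns, and sends the cylinder spelling $U$ to a cylinder spelling $U^*$.

**Lemma 1.**

1. *The cyclic word of each cylinder equals its reversal. Hence $\rho$ and $\sigma$ preserve each cylinder.*
2. *The arrows that are not loops form $m-1$ opposite pairs, which are the edges of a tree. In particular $m\le\lceil k/2\rceil$.*
3. *If $p$ is such an arrow, the futures of $p$ and $p+1$ first differ in two consecutive digits $a_j,a_{j+1}$. The opposite arrow is the breakpoint between $a_{j+1}$ and $a_j$ in $Z$.*

*Proof.* Collapsing each column to a point gives a symmetric exchange with the same cylinder words and arrows. So assume all heights are $1$.

Extend $\rho$, $\sigma$ and $T=\rho\sigma$ to the half-integers in $[1,n]$, leaving $\sigma$ and $T$ undefined at the $k-1$ half-integers between blocks. No half-integer $q+\frac12$ is periodic, since $q$ and $q+1$ have different futures. So the half-integers split into $k-1$ finite $T$-orbits, which we call *chains*. Each starts at $p+\frac12$ for a breakpoint $p$ and ends between two blocks.

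Along a chain, the pair $(C,D)$ of cycles containing the two neighbouring integers is constant. Thus the arrows connect all the cycles. The map $\rho$ sends a chain of type $(C,D)$, in reverse order, to a chain of type $(\rho D,\rho C)$.

The involution $\rho$ has one fixed point and $\sigma$ has $k$. Each lies on a $\rho$-invariant cycle or chain.

* On an invariant cycle, parametrized by $\mathbb Z/\ell$, the involutions are $t\mapsto c-t$ and $t\mapsto c-1-t$. Their numbers of fixed points add up to $2$.
* On an invariant chain, parametrized by $0,\dots,\ell-1$, they are $t\mapsto\ell-1-t$ and $t\mapsto\ell-2-t$. Their numbers of fixed points add up to $1$.

If there are $m_0$ invariant cycles and $s$ invariant chains, then $2m_0+s=k+1$. The other chains therefore form $(k-1-s)/2=m_0-1$ pairs.

Take the quotient of the graph of arrows by $\rho$. It is connected, and invariant chains become loops, so it has at most $m_0$ vertices. Hence every cycle is invariant, and the $m_0-1$ pairs form a tree. This proves (1) and (2). For (3), the chain of the opposite arrow starts at the $\rho$-image of the end of the chain of $p$. ∎

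## 3. Singular words

Say that cyclic words $V,W$ *cross* if there are a word $u$ and letters $a<b$, $c<d$ such that $auc$ occurs in one of $V^\omega,W^\omega$ and $bud$ occurs in the other.

**Lemma 2.** *$W$ is singular if and only if it does not cross $W^*$.*

*Proof.* Suppose $W=PQ$ with $P<P^*$ and $Q^*<Q$. Then $P,P^*,Q^*,Q$ begin with $sc,sd,ta,tb$ respectively, for some words $s,t$ and letters $c<d$, $a<b$. So $QP$ contains $at^*sc$, and $Q^*P^*$ contains $bt^*sd$.

Conversely, suppose there is a crossing. Singularity is invariant under reversal, so we may assume that $auc$ and $du^*b$ occur in $W^\omega$. Cut $W$ after this $a$ and before this $b$. If the cuts coincided, $uc$ would begin with $b$ and $ud$ with $a$. Then $u$ would be empty and $c>d$, which is false.

So $W=PQ$, where $Q$ begins with $b$ and ends with $a$, and thus $Q>Q^*$. Moreover $(PQ)^\omega$ begins with $uc$, and $(P^*Q^*)^\omega$ begins with $ud$. Hence $PQ<P^*Q^*$, which forces $P<P^*$. ∎

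Suppose $B$ arises from $Z$ by permuting letters inside some disjoint intervals. Comparing the $t$-th occurrences of each letter in the two words gives
$$\pi_B=\tau T,\quad\text{where $\tau$ preserves each interval and fixes all other points.}\tag{1}$$
The permutation $\tau$ also fixes any endpoint of an interval at which $B$ and $Z$ agree.

We now prove the first two assertions of Theorem D. Hats refer to the doubled content $2\mathbf n$. Given a red/blue colouring of $\{1,\dots,2n\}$, a *stretch* is a maximal interval of one colour. We write $i\approx j$ if $i$ and $j$ lie in the same stretch.

**Necessity.** Let $W$ be singular. By Lemma 2 and (F3) we may assume that $W$ is primitive.

If $W=W^*$, then $W$ does not cross itself. By (F1), $\operatorname{bw}(W)$ is nonincreasing, so it equals $Z$.

Now let $W\ne W^*$, and let $\hat B$ correspond to the multiset $\{W,W^*\}$. Colour the cycle of $W$ red and that of $W^*$ blue. If $i<j$ have different colours, the future of $i$ is strictly smaller than that of $j$. Since there is no crossing, $\hat B_i\ge\hat B_j$.

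Consequently, sorting the letters inside each stretch turns $\hat B$ into $\hat Z$. By (1),
$$\pi_{\hat B}(i)\approx\hat T(i)\quad\text{for all } i.\tag{2}$$
So $\hat T$ preserves colours. By (F2), its restriction to either colour is a copy of $T$. Each doubled cylinder $C$ therefore has $h_C$ red levels and $h_C$ blue levels.

We claim that its lower half has one colour and its upper half the other. Otherwise some maximal run of equally coloured levels contains neither the top nor the bottom level. This run meets each column of $C$ in a whole stretch, and $\hat T$ permutes these stretches. By (2), their points have the same futures under $\pi_{\hat B}$ as under $\hat T$. So $W$ or $W^*$ is the word of $C$. Lemma 1(1) then gives $W=W^*$, a contradiction.

Call $C$ black if its upper half is red, and white otherwise. A red stretch is either half a column, or the upper half of a black column followed by the lower half of a white column. The word $\hat Z$ is constant on the stretch unless it is of the second kind and the two columns meet at a breakpoint.

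Restrict to the red points. We find that $\operatorname{bw}(W)$ arises from $Z$ by permuting letters inside the pairs of columns that meet at black-to-white arrows.

If some edge of the tree had both ends of the same colour, then by (1) the cylinders on one side of it would form a $\pi_{\operatorname{bw}(W)}$-invariant set. This is impossible for a single cycle. So the colouring is proper, and $\operatorname{bw}(W)$ is admissible for it. The blue points show in the same way that $\operatorname{bw}(W^*)$ is admissible for the opposite colouring. One of these two colourings is the one we fixed.

**Sufficiency.** Let $\operatorname{bw}(W)$ be admissible. In the doubled exchange, colour red the upper halves of black columns and the lower halves of white columns. Colour the rest blue. The red points carry a copy of $T$ in which each window lies in one stretch. By (1), the bi-infinite repetition of $W$ is spelled by red points $(i_t)_{t\in\mathbb Z}$ with $i_{t+1}\approx\hat Ti_t$.

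By Lemma 1(1), $\hat\rho$ reverses the order of the levels of each cylinder. So it exchanges the colours and maps stretches to stretches. The points $j_t=\hat\sigma i_{-t}$ are therefore blue. They spell the repetition of $W^*$, and
$$\hat Tj_t=\hat\rho\, i_{-t}\approx\hat\rho\,\hat Ti_{-t-1}=j_{t+1}.$$

Let $(y_t)$ and $(z_t)$ be shifts of these two sequences, taken in either order. The points $\hat Ty_t,\hat Tz_t$ lie in different stretches, so $y_{t+1},z_{t+1}$ are in the same order as they are.

Suppose that from time $0$ the two sequences spell $auc$ and $bud$, with $a<b$. Since $\hat T$ reverses the order of the blocks, $y_1>z_1$. This inequality persists while the letters agree, so $c\ge d$. Thus $W$ does not cross $W^*$, and $W$ is singular.

**Exclusivity.** Let $m\ge2$. Then $Z$ is not the transform of any cyclic word. If both transforms were admissible, $W$ would be singular. By the proof of necessity, one transform $B$ would then be admissible for both colourings.

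A breakpoint $p$ splits a window for at most one colouring. Hence $B_1\cdots B_p$ and $Z_1\cdots Z_p$ have the same content for every breakpoint $p$. This forces $B=Z$, a contradiction. ∎

**Lemma 3.** *Let $m\ge2$, and let $B=\operatorname{bw}(W)$ be admissible.*

1. *$B$ differs from $Z$ in every window.*
2. *Every cylinder $C$ has an incident edge $e$ such that $B$ differs from $Z$ at the far point of $(C,e)$.*

*Proof.* By (F3) we may assume that $\pi_B=\tau T$ is a single cycle. If (1) fails at an edge, the cylinders on one side of it form an invariant set. If (2) fails for $C$, then $\tau$ fixes every point of the level containing the far points of $C$. That level is then invariant. ∎

### The candidates as words

Consider a window with arrow $p$ and marked points $\alpha\le p<\beta$. For $B=Z_f$, the permutation $\tau$ sends $p$ to $\beta$ and $p+1$ to $\alpha$. It moves every other point of $[\alpha,\beta]$ one step toward the port of its column. With $s_q=(q\ \,q{+}1)$, this is the product
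$$(s_\alpha\cdots s_{p-1})(s_{\beta-1}\cdots s_{p+1})s_p.$$

Taken over all windows, these transpositions form a spanning tree on the cycles of $T$. Indeed, $h_C-1$ of them join successive levels of $C$, and one more corresponds to each edge between cylinders. Each multiplication therefore merges two cycles, so $\pi_{Z_f}$ is a single cycle.

Different choices give different admissible words $Z_f$. By what we have proved, the candidates are singular and are pairwise distinct even up to reversal.

There is also a direct formula. Start at the port of $(C,e)$ and apply $T$ until the next port is reached, say that of $(C,e^+)$. Let $A(C,e)$ be the word spelled, omitting the final point. Let $U(C,e)$ be the word spelled by the whole $T$-cycle from the same start. Define the successor of $(C,e)$ to be $(D,e^+)$, where $D$ is the other end of $e^+$. The description of $\tau$ shows that, in this cyclic order,
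$$W_f=\prod_{(C,e)}X_f(C,e),\qquad X_f(C,e)=\begin{cases}U(C,e)^{h_C-1}A(C,e)&\text{if } f(C)=e,\\ A(C,e)&\text{otherwise.}\end{cases}\tag{3}$$
So $W_f$ walks once around the tree, and makes all the extra turns of $C$ on entering $C$ through $f(C)$.

**End of the proof of Theorem D.** If $N(\mathbf n^+)\ge2$, the candidates give at least two singular words up to reversal. Suppose $N(\mathbf n^+)=1$. If $m=1$, the only admissible word is $Z$.

If $m\ge2$, every cylinder of height at least $2$ is a leaf. No two of these are adjacent, since they would then form the whole tree, whereas the cylinder of $\infty$ has height $1$. So in each window one of the two letters occurs only once. Lemma 3 determines its position. ∎

## 4. Proof of Theorem A

Extend $[\,\cdot\,]$ to infinite sequences, with $[\infty\cdots]=0$. Then $1/s_1\le[s]\le1/(s_1-1)$, and $[s]=1$ only for $s=222\cdots$.

If $s,s'$ are periodic and $s_1<s_1'$, then $[s]>[s']$. The inequality is strict because the tail of $s'$ is not $222\cdots$. Prefixing a common word without $\infty$ preserves this strict inequality.

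For a cyclic word $W$ with finite digits, put
$$\lambda(W)=\prod_V[V^\omega]^{-1},$$
where $V$ runs over the $|W|$ rotations of $W$. We have
$$\begin{pmatrix}a&-1\\1&0\end{pmatrix}\binom1{[s]}=\frac1{[as]}\binom1{[as]}.$$
So $\lambda(W)\ge1$ is an eigenvalue of the matrix product, and $K^\circ(W)=\lambda(W)+\lambda(W)^{-1}$. In particular $\lambda(W^*)=\lambda(W)$.

In the linear case put $\lambda(w\infty)=\lim_{a\to\infty}\lambda(wa)/a=K(w)$. In both problems we must maximize $\lambda$.

For any permutation $\pi$ of a finite set labelled by digits $x_z$, let $\Phi(\pi)$ be the product of $\lambda$ over the words spelled by its cycles. Then $\lambda(W)=\Phi(\pi_{\operatorname{bw}(W)})$. The next identity compares two permutations using the futures of one and the pasts of the other.

**Lemma 4.** *Let $x_i\ne x_j$ and $\pi'=\pi\circ(i\ j)$. Put*
$$r_z=[x_zx_{\pi z}x_{\pi^2z}\cdots],\qquad l_z=[x_zx_{\pi'^{-1}z}x_{\pi'^{-2}z}\cdots].$$
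*Then*
$$\frac{\Phi(\pi')}{\Phi(\pi)}=1+\frac{(l_i-l_j)(r_{\pi i}-r_{\pi j})}{(1-l_ir_{\pi i})(1-l_jr_{\pi j})},\tag{4}$$
*and the denominator is positive.*

*Proof.* Discard the cycles containing neither $i$ nor $j$. One of $\pi,\pi'$ is now a single cycle containing a digit greater than $2$. Hence $l_zr_{z'}<1$ for all $z,z'$. The case of the digit $\infty$ follows by taking a limit, so assume all digits are finite.

Put $d_z=x_z-r_{\pi z}-l_{\pi'^{-1}z}$. The recursions for $l$ and $r$ give
$$l_zd_z=1-l_zr_{\pi z},\qquad r_zd_z=1-l_{\pi'^{-1}z}\,r_z.$$
Multiply over $z$ and divide:
$$\frac{\Phi(\pi')}{\Phi(\pi)}=\prod_z\frac{r_z}{l_z}=\prod_z\frac{1-l_zr_{\pi'z}}{1-l_zr_{\pi z}}.$$
Only $z=i$ and $z=j$ contribute to the last product. Expanding these two factors gives (4). ∎

**Lemma 5.** *Suppose $B_q<B_{q+1}$, and let $B'$ be obtained by exchanging these two letters. Then $\Phi(\pi_{B'})>\Phi(\pi_B)$.*

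*Proof.* Put $i=\pi_B^{-1}(q)$ and $j=\pi_B^{-1}(q+1)$. Then $\pi_{B'}=\pi_B\circ(i\ j)$ and $x_i<x_j$, so $l_i>l_j$.

By (F1), the future of $q$ is strictly smaller than that of $q+1$. Their common prefix does not contain $\infty$, which labels at most one point. So $r_q>r_{q+1}$, and (4) applies. ∎

**Proof of Theorem A.** Let $W$ be a maximizer. By (S) and Theorem D, we may reverse $W$ if necessary and assume that $B=\operatorname{bw}(W)$ is admissible. If $m=1$, then $B=Z$ and we are done. Otherwise define a choice $f$ using Lemma 3(2).

Consider a window, with marked points $\alpha<\beta$. Within it, let $\alpha'$ be the first position of the smaller letter in $B$, and $\beta'$ the last position of the larger letter. Lemma 3 and the definition of $f$ give $\alpha'\le\alpha$ and $\beta'\ge\beta$.

For $q$ in the window, count the smaller letters of the window at positions $\le q$, and subtract the same count for $Z$.

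* For $B$, this excess is always nonnegative, and it is at least $1$ for $\alpha'\le q<\beta'$.
* For $Z_f$, it is $1$ for $\alpha\le q<\beta$ and $0$ elsewhere.

So the $t$-th smaller letter of $B$ lies weakly to the left of the $t$-th smaller letter of $Z_f$, for every $t$. Move these letters to the right, beginning with the last. Doing this in each window turns $B$ into $Z_f$ by exchanges of the kind in Lemma 5.

Hence $\lambda(W)\le\lambda(W_f)$, with equality only if $B=Z_f$. Since $W$ is a maximizer, $W=W_f$.

For $m\ge2$ we have
$$N\le\prod_C2^{\deg C-1}=2^{m-2}\le2^{\lceil k/2\rceil-2}.$$
The cycles and chains, and hence the columns and the tree, are found in $O(n)$ steps. Each candidate is built and evaluated in $O(n)$ operations. ∎

## 5. Which candidate wins

Assume $m\ge2$, and put $\delta_j=1/a_j-1/a_{j+1}$. For an edge $e$ with black-to-white arrow $p$, define the following.

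* The two letters in its window are $a_{\iota(e)}$ and $a_{\iota(e)+1}$.
* The word $u_e$ is the longest common prefix of the $T$-futures of $p$ and $p+1$.
* The letters following $u_e$ in these futures are $a_{\eta(e)}$ and $a_{\eta(e)+1}$.

For $h_C\ge2$, with $e^+$ as in (3), the *cost* of $e$ at $C$ is
$$g(C,e)=\frac{\delta_{\iota(e)}\,\delta_{\eta(e^+)}}{K\big(A(C,e)\,u_{e^+}\big)^2}.\tag{5}$$
The word in the denominator is read inside $C$, so it does not contain $\infty$.

**Proposition 6.** *If $W_f$ is a maximizer and $h_C\ge2$, then*
$$g(C,f(C))\le\big(1+O(1/a_1)\big)\min_eg(C,e)$$
*as $a_1\to\infty$, with an absolute implied constant.*

*Proof.* Fix the choices at the other cylinders, and let $e=f(C)$ vary. Put $U=U(C,e)$. Deleting $U^{h_C-1}$ from (3) leaves a cyclic word $W_0$ that does not depend on $e$. The word $W_f$ arises by merging two cycles that spell $W_0$ and $U^{h_C-1}$. Apply Lemma 4, where $i$ and $j$ are the last points of these two cycles before the cut.

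The letters $x_i,x_j$ are the two letters of the window of $e$. We have $x_i<x_j$ exactly when $C$ is black.

After the cut, $W_0$ reads $A(C,e)$ and then a word beginning with $A(D,e^+)$, where $D$ is the other end of $e^+$. We claim that $|A(D,e^+)|>|u_{e^+}|$. Let $p$ be the black-to-white arrow of $e^+$. For $1\le t\le|u_{e^+}|$, the points $T^tp$ and $T^t(p+1)$ are adjacent and carry the same letter of $Z$. So neither is a port, which proves the claim.

The two futures after the cut therefore have longest common prefix $v=A(C,e)u_{e^+}$. The next letters are $a_{\eta(e^+)}$ and $a_{\eta(e^+)+1}$. The word $W_0$ has the larger one exactly when $C$ is black. For either colour, the numerator in (4) is negative.

All continued fractions here are $O(1/a_1)$. If $s_1\ne s'_1$, then
$$[s]-[s']=\Big(\frac1{s_1}-\frac1{s'_1}\Big)\big(1+O(1/a_1)\big),$$
and
$$[vs]-[vs']=\frac{[s]-[s']}{K(v)^2(1-[v^*][s])(1-[v^*][s'])}.$$
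So (4) becomes
$$\lambda(W_f)=\lambda(W_0)\,\lambda(U)^{h_C-1}\Big(1-g(C,e)\big(1+O(1/a_1)\big)\Big).$$
The first two factors do not depend on $e$. ∎

**Proof of Theorem C.** There is nothing to prove if $m=1$. Otherwise the maps $\iota$ and $\eta$ are injective and have disjoint images, by Lemma 1(3). So for distinct edges $e,e'$ at $C$, the two costs involve four distinct factors $\delta_j$.

Write the finite digits as $a_j=Hz_j$, with $0<z_1<z_2<\dots\le1$, and let $H\to\infty$. The continuant of a fixed word is asymptotic to the product of its digits. Hence, locally uniformly in $z$,
$$g(C,e)/g(C,e')=H^sR(z)(1+o(1))$$
for an integer $s$ and a rational function $R$. The four factors $\delta_j$ are pairwise non-proportional linear forms in the reciprocals of the finite digits, and at most one is a monomial. So $R$ is not constant, and $\{R=1\}$ has measure zero.

On any compact set avoiding these finitely many null sets, all the ratios stay bounded away from $1$ for large $H$. Proposition 6 then forces every cylinder to choose its unique cheapest edge. Finite unions of boxes of this kind exhaust the measure of the simplex. So the exceptional tuples have density zero. ∎

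**Proposition 7.** *Suppose $n_k=1$. Suppose also that every cylinder with $h_C\ge2$ and $\deg C\ge2$ has degree exactly $2$ and carries no loop. Then each candidate is, for suitable digits, the only maximizer up to reversal. This holds both with $a_k$ finite and with $a_k=\infty$.*

*Proof.* Let $C$ be such a cylinder, with edges $e,e'$. It contains neither $n$ nor $1=\rho n$, since their cylinder has height $1$.

Suppose $C$ is black. Its top level contains exactly two breakpoints, namely its ports. A point is last in its block exactly when its $T$-image is a breakpoint or $n$. So the only such points on the top level are the preimages of the ports. It follows that
$$A(C,e)=u_ea_i,\qquad A(C,e')=u_{e'}a_j,$$
with $i\ne j$ and $1<i,j<k$. Reading off the letters in (5) gives
$$g(C,e)=\frac{\delta_{j-1}\delta_j}{K(u_ea_iu_{e'})^2},\qquad g(C,e')=\frac{\delta_{i-1}\delta_i}{K(u_{e'}a_ju_e)^2}.$$
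For white $C$ the same formulas follow using the bottom level and the first points of blocks.

The first and last points of a block lie in the same cylinder, by Lemma 1(1). So the pairs $\{i,j\}$ belonging to different cylinders are disjoint.

Multiply all digits by $H$ and let $H\to\infty$. Then
$$\frac{g(C,e)}{g(C,e')}\to\frac{\gamma_j}{\gamma_i},\qquad\text{where}\quad \gamma_i=\Big(\frac{a_i}{a_{i-1}}-1\Big)\Big(1-\frac{a_i}{a_{i+1}}\Big).$$

The numbers $\gamma_2,\dots,\gamma_{k-1}$ can be given arbitrary positive rational values. To do so, set $a_k/a_{k-1}$ equal to $2$ or $\infty$, solve successively for the rational ratios $a_i/a_{i-1}>1$ with $i=k-1,\dots,2$, and clear denominators. We can therefore prescribe the cheaper edge at all these cylinders at once, by a fixed margin. For large $H$, Proposition 6 leaves only the prescribed candidate. ∎

**Proof of Theorem B.** The upper bounds follow from Theorem A and the bound on $N$ in Section 4, with $k+1$ letters in the linear case.

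For the lower bounds take the content $(1,2,\dots,2,1)$ on $k\ge3$ letters. Here $T$ exchanges blocks $j$ and $k+1-j$. The cylinders spell $a_ja_{k+1-j}$ for $j\le k/2$, together with the middle letter when $k$ is odd. They form a path with $\lceil k/2\rceil$ vertices. All but the first have height $2$, and only the last can carry a loop.

So $N=2^{\lceil k/2\rceil-2}$, and Proposition 7 shows that every candidate wins for some digits. Using $k+1$ letters, the last being $\infty$, gives the linear bound.

Finally, with four digits $\mathbf n^+$ has five letters, so $m\le3$. Thus $N(\mathbf n^+)=1$ unless $m=3$ and the middle cylinder has height at least $2$. In that case the tree uses all four arrows, so there are no loops. Proposition 7 gives $M(\mathbf n)=2$. ∎

## 6. Prescribed frequencies

Let all digits be finite, let $k\ge2$, and let $\nu$ be a probability vector with positive entries. For a shift-invariant probability measure $\mu$ on $\{a_1,\dots,a_k\}^{\mathbb N}$, the Lyapunov exponent is
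$$\Lambda(\mu)=\lim_{n\to\infty}\frac1n\int\log K(s_1\cdots s_n)\,d\mu=-\int\log[s]\,d\mu.$$
The second equality follows from $K(s_1\cdots s_n)=\prod_i[s_i\cdots s_n]^{-1}$.

Cut $(0,1)$ into intervals of lengths $\nu_1,\dots,\nu_k$, and put $x(u)=a_j$ on the $j$-th interval. Let $T$ now translate these intervals into the reverse order. Let $\mu_\nu$ be the law of the coding $F(u)=x(u)x(Tu)\cdots$ of a uniform point.

**Theorem E.** *Among all shift-invariant probability measures with digit frequencies $\nu$, the measure $\mu_\nu$ is the unique maximizer of $\Lambda$.*

For $k=2$ the measure is Sturmian, as in the known optimization results for pairs of matrices [BM, JP].

*Proof.* We ignore null sets. On sequences of finite digits, $[\,\cdot\,]$ is strictly decreasing for the lexicographic order.

Given $\mu$, let $S$ be the nondecreasing map from $(0,1)$ to sequences that carries Lebesgue measure to $\mu$. Put $r(u)=[S(u)]$. The first letter of $S(u)$ is $x(u)$. By invariance there are uniform random variables $\xi,\zeta$ with $S(\xi)=x(\xi)S(\zeta)$.

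Put $l(u)=[x(u)x(T^{-1}u)\cdots]$. The symmetry of Section 2 gives $l(u)=[F(1-Tu)]$. Hence $-\mathbb E\log l(\xi)=\Lambda(\mu_\nu)$. Also $\sup l<1$: since $T$ translates the first interval by $1-\nu_1>0$, runs of $a_1$ have bounded length.

With $d=x(\xi)-r(\zeta)-l(T^{-1}\xi)$ we have, as in Lemma 4,
$$l(\xi)d=1-l(\xi)r(\zeta),\qquad r(\xi)d=1-l(T^{-1}\xi)r(\xi).$$
Take logarithms and expectations. Since $T$ preserves Lebesgue measure,
$$\Lambda(\mu_\nu)-\Lambda(\mu)=\sum_{j\ge1}\frac1j\Big(\mathbb E\big[l(\xi)^jr(\zeta)^j\big]-\mathbb E\big[l(\xi)^jr(T\xi)^j\big]\Big).$$

The map $F$ is nondecreasing, as in (F1). So $l(\xi)$ is a nondecreasing function of $T\xi$, while $r(T\xi)$ is a nonincreasing one. By Hoeffding's covariance formula, the oppositely ordered coupling uniquely minimizes the expected product of two bounded variables with given laws. Every term of the sum is therefore nonnegative.

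If the sum is zero, then $(l(\xi),r(\zeta))$ and $(l(\xi),r(T\xi))$ have the same law. As $[\,\cdot\,]$ is injective, the map $u\mapsto x(u)S(Tu)$ then has law $\mu$. This map is nondecreasing, so it equals $S$. Iterating gives $S=F$, and hence $\mu=\mu_\nu$. ∎

**A remaining question.** When the costs (5) are nearly tied, our method finishes by comparing the candidates, of which there may be $2^{\lfloor k/2\rfloor-1}$. By Theorem B no shorter digit-independent list suffices in general. We do not know whether this last comparison can always be done in time polynomial in $k$ as well as in $n$.

## References

[BM] T. Bousch and J. Mairesse, *Asymptotic height optimization for topical IFS, Tetris heaps, and the finiteness conjecture*, J. Amer. Math. Soc. 15 (2002), 77–111.

[CDP] M. Crochemore, J. Désarménien and D. Perrin, *A note on the Burrows–Wheeler transformation*, arXiv:cs/0502073.

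[DEZ] A. De Luca, M. Edson and L. Q. Zamboni, *Extremal values of semi-regular continuants and codings of interval exchange transformations*, arXiv:2105.00496.

[DZ] A. De Luca and L. Q. Zamboni, *On the extremal values of the cyclic continuants of Motzkin and Straus*, arXiv:2108.11313.

[FZ1] S. Ferenczi and L. Q. Zamboni, *Clustering words and interval exchanges*, J. Integer Seq. 16 (2013).

[FZ2] S. Ferenczi and L. Q. Zamboni, *Order symmetry and orthogonality of trajectories in discrete interval exchange transformations*, arXiv:2607.03785.

[GG] P. C. Gilmore and R. E. Gomory, *Sequencing a one state-variable machine: a solvable case of the traveling salesman problem*, Oper. Res. 12 (1964), 655–679.

[GR] I. M. Gessel and C. Reutenauer, *Counting permutations with given cycle structure and descent set*, J. Combin. Theory Ser. A 64 (1993), 189–215.

[JP] O. Jenkinson and M. Pollicott, *Joint spectral radius, Sturmian measures, and the finiteness conjecture*, arXiv:1501.03419.

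[L] K. Lindsey, *Counting invariant components of hyperelliptic translation surfaces*, arXiv:1302.3282.

[MS] T. S. Motzkin and E. G. Straus, *Some combinatorial extremum problems*, Proc. Amer. Math. Soc. 7 (1956), 1014–1021.

[R1] G. Ramharter, *Extremal values of continuants*, Proc. Amer. Math. Soc. 89 (1983), 189–201.

[R2] G. Ramharter, *Maximal continuants and the Fine–Wilf theorem*, J. Combin. Theory Ser. A 111 (2005), 59–77.
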